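\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\title{Resolvent bounds and the convergence\\ of the WaveHoltz iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every wave problem with non-increasing energy, we determine the number of WaveHoltz iterations, up to absolute constants, from the resolvent of the generator. This proves convergence for impedance problems in any dimension and shows that $O(\omega)$ iterations suffice exactly in the non-trapping case. The upper bound extends to finite element and finite difference discretizations. We also disprove a conjecture of Runborg and Backman on the whole space problem.
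\end{abstract}

\section{Introduction}

We consider the time-harmonic problem
\begin{equation}\label{helm}
(i\omega-A)U=F,\qquad \omega>0,
\end{equation}
where $A$ generates a contraction semigroup on a complex Hilbert space $\cH$. The model case is the Helmholtz equation with Dirichlet, Neumann or impedance conditions, written as a first order system in the energy space, or an energy stable discretization of it.

Recall the WaveHoltz method of Appel\"o, Garcia and Runborg \cite{AGR}. Given $w(0)$, one solves $w'=Aw+e^{i\omega t}F$ over one period $T=2\pi/\omega$ and sets
\begin{equation}\label{Pi}
\Pi w(0)=\frac2T\int_0^T\Big(\cos\omega t-\frac14\Big)w(t)\,dt .
\end{equation}
The iterates are $w_{n+1}=\Pi w_n$.

We also allow $M\ge4$ time steps per period. Put $\sigma=\tan(\pi/M)$, $\tau=2\sigma/\omega$, $\theta=2\pi/M$, and let
\begin{gather}
\frac{w^{j+1}-w^j}{\tau}=A\frac{w^{j+1}+w^j}{2}+e_jF,\qquad
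e_j=\frac{e^{i\theta(j+1)}+e^{i\theta j}}2,\label{mid}\\
\Pi w^0=\frac2M\sideset{}{'}\sum_{j=0}^M\Big(\cos\theta j-\frac{1-\sigma^2}4\Big)w^j .\label{PiM}
\end{gather}
The prime means that the first and last terms are halved. For unbounded $A$, we read \eqref{mid} after applying $(1-\tau A/2)^{-1}$. Such corrections of the time step and of the constant $1/4$ follow \cite{ABHS}. We refer to \eqref{Pi} as the case $M=\infty$.

If $U$ solves \eqref{helm}, then $e^{i\omega t}U$ and $e^{i\theta j}U$ solve the two evolution equations, so $\Pi U=U$. Hence
\[
w_n-U=S^n(w_0-U),\qquad S=\beta(A/\omega),
\]
where, for $M=\infty$ and for finite $M$ respectively,
\begin{gather*}
\beta(z)=\frac1\pi\int_0^{2\pi}\Big(\cos t-\frac14\Big)e^{tz}dt,\\
\beta(z)=\frac2M\sideset{}{'}\sum_{j=0}^M\Big(\cos\theta j-\frac{1-\sigma^2}4\Big)q(z)^j,
\qquad q(z)=\frac{1+\sigma z}{1-\sigma z}.
\end{gather*}
Real time-harmonic forcing leads to the same operator $S$.

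When the energy is conserved, an eigenfunction expansion gives the convergence factor $1-c\delta^2$, where $\delta$ is the relative distance from $\omega$ to the eigenfrequencies \cite{AGR}. This argument is not available for impedance conditions. For the differential equation with such conditions, convergence has been proved only in dimension one \cite{GAR}; the general case is recorded as open in \cite[\S1]{RB}.

For a diagonalizable matrix $A$, Rotem, Runborg and Appel\"o \cite{RRA} bound $\|S^n\|$ in terms of a parabolic distance from the eigenvalues to $\pm i\omega$ and the condition number of the eigenvectors. They point out that this condition number grows under mesh refinement and that upwind schemes need not be diagonalizable, and they leave open an analysis without diagonalization. They also predict, with numerical support, that non-trapping problems need $O(\omega)$ iterations.

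\textbf{We settle these questions by a two-sided estimate of $\|S^n\|$ which involves only the resolvent of $A$ on the imaginary axis.}

The idea is to factor $\zeta-\beta(z)$ for $|\zeta|=1$. This turns resolvent bounds for $A$ into resolvent bounds for $S$. We then pass to the powers of $S$ by Plancherel's formula and a cutoff in time, as Helffer and Sj\"ostrand \cite{HS} and Wei \cite{Wei} do for semigroups.

For real $\lambda$, let
\[
r(\lambda)=\inf\{\|(i\lambda-A)v\|;\ v\in D(A),\ \|v\|=1\}.
\]
The open right half-plane lies in the resolvent set. So $r(\lambda)=0$ when $i\lambda$ is in the spectrum, and $r(\lambda)=\|(i\lambda-A)^{-1}\|^{-1}$ otherwise. Put
\begin{equation}\label{gamma}
\gamma(\omega)=\min\Big\{1,\ \inf_{\lambda\in\R}\Big[\frac{r(\lambda)}\omega+\Big(\frac{|\lambda|}\omega-1\Big)^2\Big]\Big\}.
\end{equation}
Since $r$ is continuous, $\gamma(\omega)>0$ exactly when $\pm i\omega$ are in the resolvent set. Our main theorem is the following.

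\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that, for every generator $A$ of a contraction semigroup, every $\omega>0$, $4\le M\le\infty$ and $n\ge0$,
\begin{equation}\label{twosided}
1-Cn\gamma(\omega)\ \le\ \|S^n\|\ \le\ 2e^{-cn\gamma(\omega)} .
\end{equation}
In particular, $N(\omega):=\inf\{n;\ \|S^n\|\le1/2\}$ satisfies $N(\omega)\asymp1/\gamma(\omega)$.
\end{theorem}

With $w_0=0$, the initial error $-U$ runs through the dense set $D(A)$ as $F$ runs through $\cH$. So $N(\omega)$ is also the worst case over right hand sides.

The plain iteration is sensitive to frequencies near $\pm\omega$. Our first variant shows that averaging removes this dependence.

\begin{theorem}\label{av}
Assume $r(\pm\omega)>0$ and put $\Lambda=1+\omega/r(\omega)+\omega/r(-\omega)$. With an absolute constant $C$,
\[
\Big\|\frac1\ell\sum_{k=0}^{\ell-1}S^k\Big\|\le\frac{C\Lambda}\ell .
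\]
Thus, for $\ell\ge2C\Lambda$, the mean of $\ell$ consecutive iterates has at most half the initial error. Likewise, $\ell$ steps of GMRES for $(1-S)U=\Pi0$, in the scalar product of $\cH$, at least halve the residual.
\end{theorem}

Our second variant is meant for unbounded domains, where $i\omega$ belongs to the spectrum and convergence can only be local.

\begin{theorem}\label{loc}
Let $M=\infty$ and $w_0=0$. Let $\chi$ be a bounded operator from $\cH$ to a Hilbert space, and assume that $E(t)=\|\chi e^{tA}F\|$ is integrable on $[0,\infty)$. Put $U_\chi=\lim_{\epsilon\searrow0}\chi(i\omega+\epsilon-A)^{-1}F$. Then, with absolute constants $c,C>0$,
\[
\|\chi w_n-U_\chi\|\le Ce^{-cn}\int_0^\infty E(t)\,dt+C\int_{cn/\omega}^\infty E(t)\,dt .
\]
\end{theorem}

\begin{remark}
We assume throughout that the energy does not increase. We make no claim about perfectly matched layers or explicit Runge--Kutta time stepping. An explicit scheme of leapfrog type is treated in Subsection \ref{ssfd}.
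\end{remark}

The constants $c,C$ are absolute in Sections \ref{sabs} and \ref{sproof}. Elsewhere they may depend on the domain and the coefficients, but never on $\omega$, $n$, $M$ or the mesh.

\section{Applications: iteration counts in the abstract setting}\label{sabs}

\subsection{When are $O(\omega)$ iterations enough?}

In \eqref{gamma}, frequencies with $||\lambda|-\omega|\ge\sqrt\omega$ contribute at least $1/\omega$. On the other hand, $\gamma(\omega)\le r(\pm\omega)/\omega$. Theorem \ref{main} therefore gives:

\begin{proposition}\label{window}
If $r_0\le1\le\omega$ and $r(\lambda)\ge r_0$ for $||\lambda|-\omega|\le\sqrt\omega$, then
\[
\|S^n\|\le2e^{-cr_0n/\omega}.
\]
Conversely, $N(\omega)\ge c\,\omega/r(\pm\omega)$. Hence $N(\omega)=O(\omega)$ as $\omega\to\infty$ if and only if $\liminf_{|\lambda|\to\infty}r(\lambda)>0$.
\end{proposition}

It matters that only a window of frequencies is involved. Standard discretizations have spurious high frequency modes that are hardly seen at the boundary \cite{IZ}, so one cannot count on exponential stability uniformly in the mesh.

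\subsection{Conservative problems and quasimodes}\label{ssq}

Let $A$ be skew-adjoint, and let $\delta\omega$ be the distance from $\{\pm i\omega\}$ to its spectrum. Then $r(\lambda)$ is the distance from $i\lambda$ to the spectrum, so $\gamma\asymp\min(1,\delta^2)$. We recover the rate of \cite{AGR}. Theorem \ref{av} lowers the count to $O(1+1/\delta)$.

For general $A$, suppose that $r(\lambda_j)=O(1/\lambda_j)$ along a sequence $\lambda_j\nearrow\infty$ with bounded gaps. Taking the $\lambda_j$ closest to $\omega$ in \eqref{gamma}, we get $\gamma(\omega)=O(\omega^{-2})$. So at least a constant times $\omega^2$ iterations are needed at \emph{every} large frequency.

\subsection{Second order equations and Galerkin approximations}\label{ss2}

Let $V\subset H$ be complexifications of real Hilbert spaces, with dense and continuous inclusion. Let $m$ be the scalar product of $H$ and $\|\cdot\|$ its norm. Let $a,b$ be bounded, non-negative Hermitian forms on $V$ with real coefficients. Assume that $a+m$ is coercive on $V$ and that $a$ is coercive on $V/\ker a$. For real $\lambda\ne0$ put
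\[
P_\lambda=a+i\lambda b-\lambda^2m,\qquad \|u\|_\lambda^2=a(u,u)+\lambda^2\|u\|^2 .
\]
The Helmholtz problem is to find $u\in V$ with $P_\lambda(u,\cdot)=m(g,\cdot)$. Let $K(\lambda)$ be the best constant in $\|u\|_\lambda\le K(\lambda)\|g\|$. We set $K(\lambda)=\infty$ unless the problem is uniquely solvable for all $g\in H$. By conjugation, $K(-\lambda)=K(\lambda)$.

Let $\cH=(V/\ker a)\times H$, with squared norm $a(u,u)+\|v\|^2$. Define $A(u,v)=(v,z)$ whenever $v\in V$, $z\in H$ and
\[
m(z,\cdot)=-a(u,\cdot)-b(v,\cdot)\quad\text{on }V .
\]
Then $\Re\langle A(u,v),(u,v)\rangle=-b(v,v)\le0$, and $1-A$ is onto by the Lax--Milgram lemma. So $A$ generates a contraction semigroup. The solutions of \eqref{helm} with $F=(0,g)$ are the pairs $U=(u,i\omega u)$ where $u$ solves the Helmholtz problem, and $\|U\|_\cH=\|u\|_\omega$. The second component determines $u$ even when $\ker a\ne0$.

Comparisons of the following type are standard; see for instance \cite{AL}.

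\begin{lemma}\label{Kr}
We have $K(\lambda)\le1/r(\lambda)\le\sqrt2K(\lambda)+1/|\lambda|$.
\end{lemma}

\begin{proof}
The first inequality follows from the description of $U$ above. For the second, assume $K=K(\lambda)<\infty$. Let $W=(u,v)$ satisfy $(i\lambda-A)W=(f,g)$, and put $\epsilon=\|(f,g)\|_\cH$. For $\phi\in V$,
\begin{equation}\label{sys}
\begin{aligned}
i\lambda a(u,\phi)-a(v,\phi)&=a(f,\phi),\\
i\lambda m(v,\phi)+a(u,\phi)+b(v,\phi)&=m(g,\phi).
\end{aligned}
\end{equation}
Hence $P_\lambda(v,\phi)=i\lambda m(g,\phi)-a(f,\phi)$. Choose $\phi$ with $P_{-\lambda}(\phi,\cdot)=m(v,\cdot)$. Then $\|v\|^2\le\epsilon\|\phi\|_\lambda\le\epsilon K\|v\|$.

Next take $\phi=u$ in the first line of \eqref{sys} and $\phi=v$ in the second, subtract, and take imaginary parts. This gives $|\lambda|\,|a(u,u)-\|v\|^2|\le\epsilon\|W\|_\cH$. Thus
\[
\|W\|_\cH^2\le2K^2\epsilon^2+\epsilon\|W\|_\cH/|\lambda| ,
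\]
and the claim follows.
\end{proof}

The same construction applies to a finite dimensional subspace $V_h\subset V$ that is stable under conjugation. Let $K_h(\lambda)$ be the corresponding constant. Let $\eta_h(\lambda)$ be the largest $\|\cdot\|_\lambda$-distance to $V_h$ of a solution $u$ with $\|g\|=1$. We recall the argument of Schatz \cite{Sch}.

\begin{lemma}\label{schatz}
Let $\lambda>0$, $K(\lambda)<\infty$ and $|P_\lambda(u,\phi)|\le C_0\|u\|_\lambda\|\phi\|_\lambda$ on $V$. If $2C_0\lambda\eta_h(\lambda)\le1$, then $K_h(\lambda)\le5K(\lambda)+4/\lambda$.
\end{lemma}

\begin{proof}
Let $u_h$ be a discrete solution with data $g$. Solve $P_{-\lambda}(z,\cdot)=m(u_h,\cdot)$ in $V$, and let $z_h$ be the $\|\cdot\|_\lambda$-orthogonal projection of $z$ on $V_h$. From
\[
\|u_h\|^2=P_\lambda(u_h,z-z_h)+m(g,z_h)
\]
we get $\lambda\|u_h\|\le\frac12\|u_h\|_\lambda+K(\lambda)\|g\|$. The real part of the equation tested with $u_h$ gives $\|u_h\|_\lambda\le\sqrt2\lambda\|u_h\|+\|g\|/\lambda$. These two inequalities give the bound. The bound gives uniqueness, hence existence.
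\end{proof}

\section{Applications to the Helmholtz equation}

\subsection{The impedance problem}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain whose boundary is divided into Dirichlet, Neumann and impedance parts $\Gamma_D,\Gamma_N,\Gamma_I$. Let $V$ consist of the $H^1$ functions vanishing on $\Gamma_D$, and put
\[
m(u,v)=\int_\Omega\nu u\bar v,\qquad a(u,v)=\int_\Omega\mathsf a\nabla u\cdot\nabla\bar v,\qquad b(u,v)=\int_{\Gamma_I}\kappa u\bar v .
\]
Here $\nu$, $\kappa$ and the real symmetric matrix $\mathsf a$ are bounded, measurable and uniformly positive. By the multiplicative trace inequality, the constant $C_0$ of Lemma \ref{schatz} is uniform for $\lambda\ge1$.

We call the problem \emph{non-trapping} if $K(\lambda)$ is bounded as $\lambda\to\infty$. For $\nu=\kappa=1$, $\mathsf a=I$ and $\Gamma_I=\partial\Omega$, this holds on every smooth domain \cite{BSW} and on convex polygons \cite{Me}. It holds whenever the wave energy decays exponentially, as under the geometric control condition of \cite{BLR}. Sufficient conditions on variable coefficients are given in \cite{GPS}.

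\begin{theorem}\label{imp}
The following holds for all $4\le M\le\infty$.
\begin{itemize}
\item[(a)] If the Helmholtz problem at frequency $\omega$ has at most one solution, the iteration converges geometrically in the energy norm.
\item[(b)] $N(\omega)=O(\omega)$ as $\omega\to\infty$ if and only if the problem is non-trapping. If it is, and $\nu,\mathsf a$ are smooth on some ball, then $N(\omega)\asymp\omega$.
\item[(c)] Let the problem be non-trapping and $\omega$ large. If $2C_0\lambda\eta_h(\lambda)\le1$ for $|\lambda-\omega|\le\sqrt\omega$, then the iteration on $V_h$ satisfies $\|S^n\|\le2e^{-cn/\omega}$.
\end{itemize}
\end{theorem}

\begin{proof}
In (a), the Fredholm alternative gives $K(\omega)<\infty$, so $\gamma(\omega)>0$ by Lemma \ref{Kr}. The equivalence in (b), and part (c), follow from Proposition \ref{window} and Lemmas \ref{Kr} and \ref{schatz}.

For the lower bound in (b), take a smooth local solution of $\mathsf a\nabla\varphi\cdot\nabla\varphi=\nu$ and a cutoff $\psi$. The function $u=\psi e^{i\lambda\varphi}$ has $\|u\|_\lambda\asymp\lambda$ and data $g=O(\lambda)$. So $K(\lambda)\ge c$, and Proposition \ref{window} applies.
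\end{proof}

The hypothesis in (c) is the usual condition for quasi-optimality of the finite element solution. For the Laplacian with $\Gamma_I=\partial\Omega$ and $\kappa=1$, it holds for linear elements on a convex polygon when $\omega^2h$ is small \cite{Me}. On analytic domains it holds for the $hp$ spaces of \cite{MS} when $\omega h/p$ is small and $p\ge C\log\omega$.

For a trapping example, suppose that $\Omega$ contains a cylinder $(0,L)\times B$ with both ends in $\Gamma_D$, on which $\nu=1$ and $\mathsf a=I$. The functions $\sin(\pi jx_1/L)\psi(x')$, with $\psi\in C_0^\infty(B)$, give $K(\pi j/L)\ge cj$. By Subsection \ref{ssq}, $N(\omega)\ge c\,\omega^2$ for all large $\omega$.

\subsection{An explicit finite difference scheme}\label{ssfd}

Let $\Omega=(-1,1)^d$ with $\Gamma_I=\partial\Omega$ and $\mathsf a=I$. Assume that
\begin{equation}\label{mor}
\nu\in C^1(\overline\Omega),\qquad \nu>0,\qquad 2\nu+x\cdot\nabla\nu>0\quad\text{on }\overline\Omega ,
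\end{equation}
and that $\kappa$ lies between two positive constants. We use the grid of step $h=1/J$, $J\in\mathbb N$.

Let $\langle\cdot,\cdot\rangle$ be the scalar product given by the trapezoidal rule, and $\langle\cdot,\cdot\rangle_\partial$ the sum of those of the $2d$ faces. The difference quotient $D_ju$ lives on the edges of direction $j$. We sum it with weight $h$ in $x_j$ and trapezoidal weights in the other variables. The forms
\[
m(u,v)=\langle\nu u,v\rangle,\qquad a(u,v)=\sum_j\langle D_ju,D_jv\rangle,\qquad b(u,v)=\langle\kappa u,v\rangle_\partial
\]
define the standard $(2d+1)$-point scheme with centered impedance conditions. The next bound is proved in the appendix.

\begin{proposition}\label{fd}
There are $c_0,K_0>0$, depending only on $d$, $\nu$ and the bounds on $\kappa$, such that this scheme satisfies $K(\lambda)\le K_0$ for $1\le\lambda\le c_0/h$.
\end{proposition}

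Choose $M\ge4$ so that $\tau^2a\le2m$. For $\omega h\le1$, this is possible with $M=O(1/(\omega h))$. Put
\[
\tilde a=\frac a{1+\sigma^2},\qquad \tilde m=m-\frac{\tau^2}4\tilde a .
\]
Then $a/2\le\tilde a\le a$, $m/2\le\tilde m\le m$ and $\tilde a-\omega^2\tilde m=a-\omega^2m$. So the forms $(\tilde m,\tilde a,b)$ define the same Helmholtz system at frequency $\omega$. For these forms, \eqref{mid} reads
\begin{equation}\label{leap}
\begin{gathered}
(2m+\tau b)(\bar v,\cdot)=2\tilde m(v^j,\cdot)-\tau\tilde a(u^j,\cdot)+\tau e_jm(g,\cdot),\\
u^{j+1}=u^j+\tau\bar v,\qquad v^{j+1}=2\bar v-v^j .
\end{gathered}
\end{equation}
This is the leapfrog scheme in one-step form. It is explicit, because $m$ and $b$ are diagonal.

\begin{theorem}\label{fdthm}
Assume \eqref{mor}. There is $c_1>0$ such that, for $\omega\ge4$ and $\omega h\le c_1$, the iteration \eqref{leap}, \eqref{PiM} converges to the exact solution of the finite difference system, with
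\[
\|S^n\|\le2e^{-cn/\omega}.
\]
It reduces the error in the energy norm by a factor $\epsilon\le1/2$ in $O(h^{-d-1}\log(1/\epsilon))$ operations, with $O(h^{-d})$ storage.
\end{theorem}

\begin{proof}
Let $|\lambda-\omega|\le\sqrt\omega$, so that $|\lambda-\omega|\le\omega/2$. Then
\[
\tilde a+i\lambda b-\lambda^2\tilde m=\mu a+i\lambda b-\lambda^2m,\qquad
\mu=\frac{1+\sigma^2\lambda^2/\omega^2}{1+\sigma^2}\in\Big[\frac12,2\Big].
\]
After division by $\mu$, this is the original form with frequency $\lambda/\sqrt\mu\in[1,3\omega]$ and impedance $\kappa/\sqrt\mu$. Apply Proposition \ref{fd}, Lemma \ref{Kr} and Proposition \ref{window}. Each iteration costs $O(Mh^{-d})$ operations.
\end{proof}

With a fixed number of points per wavelength, the cost is $O(\omega^{d+1}\log(1/\epsilon))$. The statement concerns the linear system, not the discretization error.

\subsection{Unbounded domains and a conjecture of Runborg and Backman}

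Consider the Dirichlet problem outside a smooth non-trapping obstacle in odd dimension $d\ge3$. Let $F=(0,g)$ with $g$ supported in a fixed ball, and let $\chi$ restrict $(\nabla u,v)$ to that ball. The local energy decays exponentially \cite{Mel}, that is, $E(t)\le Ce^{-ct}\|g\|$. Theorem \ref{loc} gives
\[
\|\chi w_n-U_\chi\|\le Ce^{-cn/\omega}\|g\|,\qquad\omega\ge1,
\]
where $U_\chi$ comes from the outgoing solution.

Runborg and Backman \cite{RB} study $\Delta u+\omega^2u=f$ in $\R^d$ with a different version of the iteration, in which the velocity is reset to zero at each step. They put $u_0=0$ and obtain $u_{n+1}$ by applying the filter \eqref{Pi} to the solution of
\[
w_{tt}=\Delta w-f\cos\omega t,\qquad w(0)=u_n,\qquad w_t(0)=0 .
\]
Let $u$ be the outgoing solution and $\|f\|_{L^2_s}=\|\langle x\rangle^sf\|_{L^2}$. For real $f$, $\omega\ge1$ and $s>3/2$, they prove
\begin{equation}\label{RBest}
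\|\Re u-u_n\|_{L^2_{-s}}\le C\omega^{2s-2}n^{-1/2}\|f\|_{L^2_s}.
\end{equation}
For the sources $f=\omega^{(d+3)/2}f_1(\omega x)$, they deduce that $\omega^{2+\epsilon}$ iterations suffice. They conjecture that \eqref{RBest} holds for all $s>1$, which would give $\omega^{1+\epsilon}$ iterations. Both expectations fail, in every dimension.

\begin{theorem}\label{RBfalse}
Let $f_1\in C_0^\infty(\R^d)$ be real and radial, with $\widehat f_1\ne0$ on the unit sphere, and let $f=\omega^{(d+3)/2}f_1(\omega x)$. For each $s>1/2$ there is $c>0$ such that
\[
\|\Re u-u_n\|_{L^2_{-s}}\ge c\,\big(1+\sqrt n/\omega\big)^{1/2-s},\qquad \omega\ge1,\ n\ge1 .
\]
Hence \eqref{RBest} fails for every $s<3/2$, and the error stays above a positive constant for $n\le\omega^2$.
\end{theorem}

\begin{proof}
First let $\omega=1$. Put $\beta_{\rm r}(y)=\Re\beta(iy)$, with $M=\infty$. Solving the wave equation by Fourier transform, we find
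\[
\widehat u_n(\xi)=\frac{1-\beta_{\rm r}(|\xi|)^n}{1-|\xi|^2}\,\widehat f_1(\xi).
\]
By Lemma \ref{filter} below, $|\beta_{\rm r}|\le1=\beta_{\rm r}(1)$ and $\beta_{\rm r}''$ is bounded. So $|1-\beta_{\rm r}(y)^n|\le C\min(1,n(y-1)^2)$, and
\[
\|u_n\|_{L^2}^2\le C\int_\R\min(1,nt^2)^2\,t^{-2}dt\le C\sqrt n .
\]
Outside a ball, $u$ is a non-zero multiple of the outgoing radial solution. Thus, for some $c'\neq0$ and $\alpha$,
\[
\Re u=c'|x|^{(1-d)/2}\big(\cos(|x|-\alpha)+O(1/|x|)\big).
\]
It follows that $\|\Re u\|^2_{L^2(|x|<R)}\ge cR$ for $R\ge R_0$.

For general $\omega\ge1$, both $u$ and $u_n$ are obtained by the scaling $v\mapsto\omega^{(d-1)/2}v(\omega x)$. Hence
\[
\|u_n\|_{L^2}^2\le C\sqrt n/\omega,\qquad \|\Re u\|^2_{L^2(|x|<R)}\ge cR\quad(R\ge R_0).
\]
Take $R=C_1(1+\sqrt n/\omega)$ with $C_1$ large. Then $\|\Re u-u_n\|_{L^2(|x|<R)}\ge c\sqrt R$, and the weight is at least $\langle R\rangle^{-s}$ on this ball.
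\end{proof}

Filtering the velocity as well restores the order $\omega$. Apply Theorem \ref{loc} to the same source, with $\chi$ the restriction to a ball of radius $R$ containing its support. We always have $E(t)\le\|f\|_{L^2}=C\omega^{3/2}$. For $t\ge3R$, the fundamental solution gives $E(t)=0$ in odd dimensions, and
\[
E(t)\le Ct^{-d}\|f\|_{L^1}\le Ct^{-d}\omega^{1/2}
\]
in even dimensions. So after $n\ge C\omega$ steps the local error is $O(\omega^{1/2})$, while $\|U_\chi\|\asymp\omega$.

\section{Proofs of the main theorems}\label{sproof}

\subsection{The filter}

For $M=\infty$, estimates of the following kind are in \cite{AGR,RRA}. We need them uniformly in $M$.

\begin{lemma}\label{filter}
Uniformly for $4\le M\le\infty$:
\begin{itemize}
\item[(a)] $\beta$ is holomorphic, with $|\beta|+|\beta'|+|\beta''|\le C$, on $\Re z\le1/4$. It tends to $0$ at infinity in $\Re z\le0$.
\item[(b)] $\beta(\pm i)=1$ and $|\beta'(\pm i)|\ge2$.
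\item[(c)] $|\beta(iy)|\le1-c\min(1,(|y|-1)^2)$ for real $y$.
\item[(d)] For each $\rho>0$ there is $c_\rho>0$ such that $|\beta(z)|\le1-c_\rho$ when $\Re z\le0$ and $|z-i|,|z+i|\ge\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
The functions $\beta$ for finite $M$ converge locally uniformly to the one for $M=\infty$. It is therefore enough to obtain uniform bounds for finite $M$. We have $\sigma\le1$ and $\pi\le M\sigma\le4$.

For $\Re z<1/2$ we have $|q|^2\le1+8\sigma$, so $\beta$ is uniformly bounded there. Cauchy's estimates give the bounds in (a).

We use $\sum'\xi^j=(\xi^M-1)(\xi+1)/(2(\xi-1))$ with $\xi=q$ and $\xi=qe^{\mp i\theta}$. The corresponding values of $(\xi+1)/(\xi-1)$ are $1/(\sigma z)$ and $(1\mp i\sigma^2z)/(\sigma(z\mp i))$. This gives
\begin{equation}\label{closed}
\beta(z)=\frac{q^M-1}{M\sigma}\cdot\frac{(3+5\sigma^2)z^2-(1-\sigma^2)}{4z(z^2+1)} .
\end{equation}
So $|\beta|\le C/|z|$ for $\Re z\le0$, $|z|\ge2$, which completes (a).

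Since $q(\pm i)=e^{\pm i\theta}$, we have $\beta(\pm i)=1$. Also $q'/q=\sin\theta$ at $\pm i$, and the symmetry $j\mapsto M-j$ gives $\Re\beta'(\pm i)=\frac M2\sin\theta\ge2$. This is (b).

For (c) we may take $y>0$. If $y\ge2$, then \eqref{closed} gives
\[
|\beta(iy)|\le\frac{8y^2+1}{2\pi y(y^2-1)}\le\frac{33}{12\pi}<0.9 .
\]
Now let $y<2$. Put $y_k=\tan(\pi k/M)/\sigma$, so that $y_1=1$ and $y_k\ge2$ for $2\le k<M/2$. Comparing zeros, we have
\[
(1+\sigma z)^M-(1-\sigma z)^M=2M\sigma z\prod_{1\le k<M/2}(1+z^2/y_k^2).
\]
Let $s=(1+\sigma^2)y^2/(1+\sigma^2y^2)$, which lies in $(0,4)$, and let $s_k$ correspond to $y_k$. Then \eqref{closed} becomes
\[
|\beta(iy)|=\frac{1-\sigma^2+(3+\sigma^2)s}2\Big(1-\frac{\sigma^2s}{1+\sigma^2}\Big)^{\alpha}\prod_{2\le k<M/2}\Big(1-\frac s{s_k}\Big),
\]
with $\alpha=1$ for even $M$ and $\alpha=1/2$ for odd $M$. Every factor is positive and log-concave in $s$. The first factor alone gives
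\[
\frac{d^2}{ds^2}\log|\beta|\le-(s+1/3)^{-2}\le-1/19 .
\]

The first derivative vanishes at $y=s=1$. Indeed, by \eqref{closed}, $|\beta(iy)|$ is a constant times the product of
\[
\Big|\frac{\sin(M\arctan\sigma y)}{y-1}\Big|\qquad\text{and}\qquad\frac{(3+5\sigma^2)y^2+1-\sigma^2}{y(y+1)} ,
\]
whose logarithmic derivatives at $y=1$ are $-\sigma^2/(1+\sigma^2)$ and $\sigma^2/(1+\sigma^2)$. Hence $|\beta(iy)|\le e^{-(s-1)^2/38}$. Finally,
\[
|s-1|=\frac{|y^2-1|}{1+\sigma^2y^2}\ge\frac13\min(1,|y-1|),
\]
and (c) follows.

By subharmonicity, $|\beta|\le1-c\mathcal P$ in $\Re z\le0$, where $\mathcal P$ is the Poisson integral of $\min(1,(|y|-1)^2)$. This function does not depend on $M$. It is continuous up to the boundary and at infinity, and it vanishes only at $\pm i$. This gives (d).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $B=A/\omega$. Let $\mathcal A$ be the algebra of functions holomorphic in $\Re z<0$ and continuous on $\{\Re z\le0\}\cup\{\infty\}$. We recall von Neumann's inequality \cite{SNF}: there is a unital homomorphism $f\mapsto f(B)$ on $\mathcal A$ with $\|f(B)\|\le\sup|f|$. It is obtained by compressing the spectral calculus of a unitary dilation of $e^{tB}$. It therefore takes the usual values on rational functions and on Laplace transforms of integrable kernels. In particular $S=\beta(B)$ and $\|S\|\le1$.

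\medskip\noindent\emph{Step 1: the resolvent of $S$.} Assume $\gamma=\gamma(\omega)>0$. We show that
\begin{equation}\label{resS}
\|(\zeta-S)^{-1}\|\le C/\gamma,\qquad|\zeta|=1 .
\end{equation}
Fix an absolute $\rho\in(0,1/4)$ such that $|\beta'-\beta'(\pm i)|\le1$ on the discs $D_\pm=\{|z\mp i|\le\rho\}$. On each disc, $|\beta(z)-\beta(z')|\ge|z-z'|$.

Suppose first that $|\zeta-1|\ge\rho/2$. Then $|\zeta-\beta|\ge c$ on $\Re z\le0$. Indeed $|\beta-1|\le\rho/4$ in a fixed neighborhood of $\pm i$, and Lemma \ref{filter}(d) applies elsewhere. So $\|(\zeta-S)^{-1}\|\le C$.

Suppose now that $|\zeta-1|<\rho/2$. By Rouch\'e's theorem there is a unique $z_\pm=x_\pm+iy_\pm\in D_\pm$ with $\beta(z_\pm)=\zeta$. Since $|\beta|<1$ in the open left half-plane, $x_\pm\ge0$. From $1\le|\beta(iy_\pm)|+Cx_\pm$ and Lemma \ref{filter}(c), we get
\[
x_\pm\ge c\,(|y_\pm|-1)^2 .
\]
Put $r_\pm=r(\omega y_\pm)/\omega$. For unit vectors $v\in D(B)$, dissipativity and the triangle inequality give
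\[
\|(z_\pm-B)v\|\ge\max(x_\pm,\ r_\pm-x_\pm)\ge\tfrac13(x_\pm+r_\pm)\ge c\gamma .
\]
Hence $z_\pm-B$ is invertible, and the norm of its inverse is at most $C/\gamma$.

Consider
\[
G(z)=\frac{(z-z_+)(z-z_-)}{(z-1)^2(\zeta-\beta(z))}.
\]
On $D_\pm$ we have $|\zeta-\beta(z)|\ge|z-z_\pm|$. In the rest of the left half-plane we have $|\zeta-\beta|\ge c_\rho$. So $G\in\mathcal A$ and $\|G(B)\|\le C$. Moreover,
\[
(\zeta-S)G(B)=G(B)(\zeta-S)=\prod_\pm(B-z_\pm)(B-1)^{-1}.
\]
The right hand side is invertible. By the resolvent identity its inverse is $1+\sum_\pm\alpha_\pm(z_\pm-B)^{-1}$, where $|\alpha_\pm|\le C$ because $|z_+-z_-|\ge1$. Therefore
\begin{equation}\label{fact}
\|(\zeta-S)^{-1}\|\le C\Big(1+\sum_\pm\|(z_\pm-B)^{-1}\|\Big),
\end{equation}
and \eqref{resS} follows.

\medskip\noindent\emph{Step 2: from the resolvent to the powers.} This is the discrete form of the argument in \cite{HS,Wei}. Write \eqref{resS} as $\|(\zeta-S)v\|\ge\psi\|v\|$, with $\psi=c\gamma\le1$. By Plancherel's formula, every finitely supported sequence $(v_k)_{k\in\mathbb Z}$ in $\cH$ satisfies
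\[
\psi^2\sum_k\|v_k\|^2\le\sum_k\|v_k-Sv_{k-1}\|^2 .
\]
Take $v_k=(\ell-|k-\ell|)S^kv$ for $0\le k\le2\ell$, and $v_k=0$ otherwise. Then $v_k-Sv_{k-1}$ equals $\pm S^kv$ for $1\le k\le2\ell$, and vanishes for other $k$. Since $\|S^kv\|$ is non-increasing,
\[
\tfrac23\psi^2\ell^3\|S^{2\ell}v\|^2\le2\ell\|v\|^2 .
\]
With $\ell=\lceil4/\psi\rceil\le5/\psi$ we obtain $\|S^{2\ell}\|\le1/2$. Hence $\|S^n\|\le2\cdot2^{-n\psi/10}$. This is the upper bound in \eqref{twosided}, which is trivial when $\gamma=0$.

\medskip\noindent\emph{Step 3: the lower bound.} Let $y\in\R$, let $v\in D(B)$ be a unit vector, and put $\epsilon=\|(B-iy)v\|$. We have
\[
\|e^{tB}v-e^{ity}v\|\le t\epsilon,\qquad\|q(B)^jv-q(iy)^jv\|\le2\sigma j\epsilon .
\]
The second bound comes from $q(z)-q(z')=2\sigma(z-z')/((1-\sigma z)(1-\sigma z'))$. So $\|Sv-\beta(iy)v\|\le C\epsilon$ for every $M$, and $\|S^nv-\beta(iy)^nv\|\le Cn\epsilon$.

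The function $|\beta(iy)|^2$ has a bounded second derivative and attains its maximum $1$ at $y=\pm1$. Thus $|\beta(iy)|\ge1-C(|y|-1)^2$, and
\[
\|S^n\|\ge1-Cn\big((|y|-1)^2+\epsilon\big).
\]
Taking the infimum of the bracket over $v$ and $y$ gives the lower bound when $\gamma<1$. When $\gamma=1$ it is trivial, provided $C\ge1$. \qed

\subsection{Proof of Theorem \ref{av}}

For $\zeta=1$ we have $z_\pm=\pm i$, so \eqref{fact} gives $\|(1-S)^{-1}\|\le C\Lambda$. The estimate follows from
\[
\sum_{k<\ell}S^k=(1-S^\ell)(1-S)^{-1}.
\]
After $\ell$ steps, GMRES minimizes $\|p(S)v\|$ over the polynomials of degree at most $\ell$ with $p(1)=1$, where $v$ is the initial residual. The polynomial $\ell^{-1}\sum_{k<\ell}z^k$ is one of them. \qed

\subsection{Proof of Theorem \ref{loc}}

Dividing $A$ and $F$ by $\omega$, we may assume $\omega=1$. Let $k(t)=\pi^{-1}(\cos t-1/4)$ on $[0,2\pi]$, extended by zero, and let $k_n$ be its $n$-th convolution power. The solution with zero initial value is
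\[
Y(t)=\int_0^te^{i(t-s)}e^{sA}F\,ds ,
\]
and it satisfies $Y(t+t')=e^{tA}Y(t')+e^{it'}Y(t)$. Since $\int k_n(t)e^{it}dt=1$, induction gives $w_n=\int k_n(t)Y(t)\,dt$. Also $U_\chi=\int_0^\infty e^{-is}\chi e^{sA}F\,ds$. By Fubini's theorem,
\[
U_\chi-\chi w_n=\int_0^\infty\Big(\int_0^sk_n(t)e^{it}dt\Big)e^{-is}\chi e^{sA}F\,ds .
\]
It is therefore enough to prove
\begin{equation}\label{kern}
\int_0^\infty|k_n|\le C,\qquad\int_0^{cn}|k_n|\le Ce^{-cn}.
\end{equation}

For the first bound we use Carlson's inequality, as in the stability theory of difference schemes \cite{BTW}. Since $k$ is symmetric about $\pi$, the function $\beta_0(y)=e^{-i\pi y}\beta(iy)$ is real. Lemma \ref{filter} shows that $|\beta_0|\le e^{-c\min(1,(|y|-1)^2)}$ and $|\beta_0'|\le C||y|-1|$. Moreover $\beta_0,\beta_0'\in L^2$. Hence
\[
\|\beta_0^n\|_{L^2}^2\le Cn^{-1/2},\qquad\|(\beta_0^n)'\|_{L^2}^2\le Cn^{1/2}.
\]
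By Plancherel's formula,
\[
\int\Big(1+\frac{(t-\pi n)^2}n\Big)k_n(t)^2dt\le Cn^{-1/2}.
\]
The Cauchy--Schwarz inequality now gives the first bound in \eqref{kern}.

On the line $\Re z=-1$ we have $|\beta|\le\vartheta<1$. Plancherel's formula gives $\|e^{-t}k_n\|_{L^2}\le C\vartheta^n$, so $\int_0^s|k_n|\le Ce^s\vartheta^n$. The second bound follows with $c=\frac12\log(1/\vartheta)$. \qed

\appendix
\section{A discrete Rellich identity}

We prove Proposition \ref{fd} with a discrete version of the multiplier $x\cdot\nabla u$. Compare \cite{GPS} for the differential equation, and \cite{IZ} for discrete multipliers in dimension one. Here $\|\cdot\|$ and $\|\cdot\|_\partial$ are the unweighted trapezoidal norms, and $\|Du\|^2=a(u,u)$.

Define $L_j$ by $\langle L_ju,v\rangle=\langle D_ju,D_jv\rangle$. Let $\Gamma_j$ be multiplication by $2/h$ on the faces $|x_j|=1$ and by $0$ elsewhere. After absorbing a factor $\nu$ in $g$, the scheme is
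\begin{equation}\label{scheme}
\sum_j(L_j+i\lambda\kappa\Gamma_j)u-\lambda^2\nu u=g .
\end{equation}
Testing with $u$ gives
\begin{equation}\label{en}
\big|\|Du\|^2-\lambda^2\langle\nu u,u\rangle\big|\le\|g\|\|u\|,\qquad\lambda\|u\|_\partial^2\le C\|g\|\|u\| .
\end{equation}

Fix $j$. Let $u_k$ be the restriction of $u$ to $x_j=kh$, and put $d_k=(u_{k+1}-u_k)/h$. Write $(\cdot,\cdot)$ and $|\cdot|$ for the trapezoidal scalar product and norm in the other variables. Set
\[
L'=\sum_{l\ne j}L_l\ge0,\qquad Q_k=L'-\lambda^2\nu_k,\qquad\tilde g=g-i\lambda\kappa\sum_{l\ne j}\Gamma_lu .
\]
The multiplier is $(X_ju)_k=kh\,(d_k+d_{k-1})/2$ for $|k|<J$, and $(X_ju)_{\pm J}=0$. Summation by parts in \eqref{scheme} gives
\begin{equation}\label{rell}
2\Re\langle\tilde g,X_ju\rangle=\|D_ju\|^2-h\sum_{k=-J}^{J-1}\Re(R_ku_k,u_{k+1})+B_++B_- ,
\end{equation}
where
\begin{gather*}
R_k=(k+1)Q_{k+1}-kQ_k=L'-\lambda^2\big(D_j(x_j\nu)\big)_k,\\
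B_\pm=\Re(Qf,f-hp)-|p|^2 .
\end{gather*}
In $B_\pm$, we have written $Q=Q_{\pm J}$, $f=u_{\pm J}$ and $p=(u_{\pm J}-u_{\pm(J-1)})/h$.

\medskip\noindent\emph{Boundary terms.} On the face $x_j=\pm1$ we have $L_ju=2p/h$. There \eqref{scheme} reads $hQf=2(\phi-p)$, with $\phi=\frac h2\tilde g-i\lambda\kappa f$. Hence
\[
B_\pm=(Qf,f)+|p|^2-2\Re(\phi,p)\ge(Qf,f)-|\phi|^2 .
\]
At each node of the face, the modulus of $\phi$ is at most $\frac h2|g|+C\lambda|u|$. Let $\Theta$ be the sum of $(L'f,f)$ over all $2d$ faces, that is, the squared norm of the tangential differences. Then
\[
\sum_j(B_++B_-)\ge\Theta-C\lambda^2\|u\|_\partial^2-Ch\|g\|^2 .
\]

\medskip\noindent\emph{Interior terms.} We use $R_k\ge-C\lambda^2$ and
\[
2\Re(R_ku_k,u_{k+1})=(R_ku_k,u_k)+(R_ku_{k+1},u_{k+1})-h^2(R_kd_k,d_k).
\]
Summed over $j$, the first two terms on the right of \eqref{rell} are at least
\[
(2-d-C\lambda^2h^2)\|Du\|^2+\lambda^2\langle(d\nu+x\cdot\nabla\nu-o(1))u,u\rangle .
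\]
Here $o(1)$ tends to $0$ with $h$, by the uniform continuity of $\nabla\nu$. Let $h\le\lambda h\le c_0$ with $c_0$ small. By \eqref{en} and \eqref{mor}, the last expression is at least $c\lambda^2\|u\|^2-C\|g\|\|u\|$.

\medskip\noindent\emph{Conclusion.} We have $\|X_ju\|\le\|D_ju\|$. The same inequality holds on each face $|x_l|=1$ with $l\ne j$, where $D_j$ is tangential. So the left side of \eqref{rell} is at most
\[
2\|g\|\|Du\|+C\lambda\|u\|_\partial\,\Theta^{1/2}.
\]
Summing over $j$ and absorbing $\Theta$, we obtain
\[
\lambda^2\|u\|^2\le C\big(\|g\|\|Du\|+\|g\|\|u\|+\lambda^2\|u\|_\partial^2+h\|g\|^2\big).
\]
With \eqref{en} and $\lambda\ge1$, this gives $\|u\|_\lambda^2\le C\|g\|\|u\|_\lambda+C\|g\|^2$. Hence $\|u\|_\lambda\le C\|g\|$. The system is square, so it is also solvable. \qed

\end{document}
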